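\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\IJac}{J}
\DeclareMathOperator{\dv}{div}

\title{The Klein quartic $3$-fold and odd order symmetry\\ of rationally connected $3$-folds}
\author{Claude}
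\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a group of odd order acting faithfully on a rationally connected complex $3$-fold has a normal abelian subgroup of $3$-power index, with exactly three exceptions up to birational equivalence. The exceptions are actions on the Klein cubic, the Klein quartic and the Fermat cubic. We deduce that every finite subgroup of the Cremona group $\Bir(\Pb^3)$ of order prime to $6$ is abelian, and that every finite subgroup of $\Bir(\Pb^3)$ has a normal Sylow $q$-subgroup for each prime $q>7$. The bound $7$ is sharp.
\end{abstract}

\section{Introduction}

A smooth complex projective $3$-fold $X$ is {\em rationally connected} if two general points of $X$ lie on a rational curve. Examples are $\Pb^3$ and the following hypersurfaces in $\Pb^4$, where indices lie in $\Zb/5$:
\[
X_{11}:\ \sum x_i^2x_{i+1}=0,\qquad X_{61}:\ \sum x_i^3x_{i+1}=0,\qquad X_{81}:\ \sum x_i^3=0 .
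\]
These are the {\em Klein cubic}, the {\em Klein quartic} and the {\em Fermat cubic}. The diagonal automorphisms of $X_n$ form a group of order $n$. Together with the cyclic permutation of the coordinates they generate
\[
G_{11}=\Zb/11\rtimes\Zb/5,\qquad G_{61}=\Zb/61\rtimes\Zb/5,\qquad G_{81}=(\Zb/3)^4\rtimes\Zb/5 .
\]

Farb \cite{Fa} used the action of $G_{61}$ to show that the intermediate Jacobian $\IJac(X_{61})$ is not a product of Jacobians of curves. He notes that the main difficulty was to find a $3$-fold with such symmetry. Our main result determines all of them.

\begin{theorem}[{\bf Odd order}]\label{thm:odd}
Let $X$ be a rationally connected $3$-fold and let $G\subset\Bir(X)$ be a finite group of odd order. Exactly one of the following holds.
\begin{enumerate}
\item $G=B\rtimes P$, where $P$ is a $3$-group and $B$ is an abelian group of order prime to $6$ with at most three generators.
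\item For some $n\in\{11,61,81\}$ there is a birational map $X\dashrightarrow X_n$ conjugating $G$ to $G_n$.
\end{enumerate}
\end{theorem}

So, up to birational equivalence, the two Klein $3$-folds are the only rationally connected $3$-folds with a nonabelian symmetry group of order prime to $6$. Each $X_n$ is irrational \cite{CG,IM,Fa}, which gives:

\begin{corollary}[{\bf Cremona group}]\label{cor:cremona}
Every finite subgroup of odd order in $\Bir(\Pb^3)$ has the form $B\rtimes P$ above. A finite group of order prime to $6$ embeds in $\Bir(\Pb^3)$ if and only if it embeds in $(\Cb^*)^3$.
\end{corollary}

The method also applies to groups of arbitrary order.

\begin{theorem}[{\bf Sylow subgroups}]\label{thm:sylow}
Let $X$ be a rationally connected $3$-fold, let $G\subset\Bir(X)$ be finite, and let $q\geq5$ be prime. Then $G$ has a normal Sylow $q$-subgroup if and only if it has no subquotient in the following list, where all semidirect products are nontrivial:
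\[
\begin{array}{ll}
q=5: & A_5,\quad (\Zb/2)^4\rtimes\Zb/5,\quad G_{11},\quad G_{61},\quad G_{81};\\
q=7: & \PSL_2(\Fb_7),\quad (\Zb/2)^3\rtimes\Zb/7;\\
q=11: & \PSL_2(\Fb_{11});\\
q\geq13: & \text{none.}
\end{array}
\]
Unless $X$ is birational to the Klein cubic, the elements of $G$ of order prime to $2\cdot3\cdot5\cdot7$ form a normal abelian subgroup with at most three generators.
\end{theorem}

All eight groups in the list act faithfully on rationally connected $3$-folds. The group $(\Zb/2)^4\rtimes\Zb/5$ acts on the quadric $\sum x_i^2=0$. For the simple groups, and for $(\Zb/2)^3\rtimes\Zb/7\subset\PSL_2(\Fb_8)$, see \cite{P1}. Since $\PSL_2(\Fb_7)$ acts on $\Pb^3$, the prime $7$ cannot be dropped from the last assertion.

A finite group of essential dimension at most $3$ acts faithfully on a unirational $3$-fold. On the other hand, a nonabelian group $\Zb/p\rtimes\Zb/5$ acts faithfully on the projectivization of a $5$-dimensional representation. Hence:

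\begin{corollary}[{\bf Essential dimension}]
For each prime $p\equiv1\pmod 5$ other than $11$ and $61$, the nonabelian group of order $5p$ has essential dimension $4$ over $\Cb$.
\end{corollary}

\bigskip\noindent
{\bf Context. }The finite subgroups of $\Bir(\Pb^2)$ were classified by Dolgachev--Iskovskikh \cite{DI}. In dimension $3$ there are classifications of the simple groups \cite{P1} and of the abelian groups \cite{L2}, and Loginov \cite{L1} characterized the Fermat quartic by its action of $(\Zb/4)^4$. Improving on Prokhorov--Shramov \cite{PS3}, and using a fixed point theorem of Haution, Xu \cite{Xu} proved that for $p\geq5$ every finite $p$-subgroup of $\Bir(X)$ is abelian with at most three generators. We use his theorem; our subject is the interaction between different primes. We do not classify the $3$-groups $P$ or their actions on $B$.

The Jordan property \cite{PS1} implies that Sylow $q$-subgroups are normal for large $q$, and the explicit bound of \cite{PS2} gives this for $q>10368$. For $\Bir(\Pb^3)$, Theorem~\ref{thm:sylow} lowers the bound to $q>7$. This is the bound $q>2n+1$ of Feit--Thompson \cite{FT} for finite subgroups of ${\rm GL}_n(\Cb)$, with $n=3$.

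The outline of our proof comes from Prokhorov \cite{P1}: pass to a Fano $3$-fold, exclude invariant anticanonical divisors, apply Riemann--Roch to orbits of singular points, and use Alexeev's construction \cite{Al} to reach a Gorenstein model. We add three ingredients. A Koszul complex produces anticanonical sections. We then choose the Gorenstein model of {\em least} degree, and fixed point formulas force it to be a quartic.

\section{Proof of Theorem \ref{thm:odd}}

A {\em model} of a finite group $G\subset\Bir(X)$ is a normal projective $3$-fold with a regular $G$-action that is equivariantly birational to $X$. Smooth models exist. Taking quotients shows that every subquotient of $G$ acts faithfully on some rationally connected $3$-fold. Resolutions and the minimal model program (MMP) are always equivariant, and ``invariant'' means $G$-invariant.

Call a finite group $G$ {\em basic} if:
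\begin{itemize}
\item it has a normal subgroup $N=A\times Z$ of prime index $q\geq5$, where $Z$ is central in $G$, and $A$ is a normal elementary abelian $p$-subgroup on which $G/N$ acts irreducibly and nontrivially; and
\item either $|G|$ is odd, or $G=(\Zb/2)^5\rtimes\Zb/31$.
\end{itemize}
The last group is included only for use in \S\ref{section:sylow}. The main step is the following.

\begin{proposition}\label{prop:basic}
If $G\subset\Bir(X)$ is basic then $(X,G)$ is birational to one of the three pairs $(X_n,G_n)$. In particular $Z=1$.
\end{proposition}

We prove this in \S\S\ref{ss:fano}--\ref{ss:least}, where $G\subset\Bir(X)$ is always basic. Fix $\tau\in G\setminus N$ of $q$-power order. Then $A=[A,G]=[G,G]$, and the conjugates of $\tau$ generate a subgroup containing $A$. We identify the character group of $A$ with a finite field $\Fb=\Fb_p(\xi)$ on which $\tau$ acts as multiplication by a primitive $q$th root of unity $\xi$. Its elements are called {\em weights}. Since $|A|\equiv1\pmod q$, either $(|A|,q)=(11,5)$ or $|A|\geq23$.

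An irreducible representation of $G$ is either $1$-dimensional and trivial on $A$, or $q$-dimensional with nonzero weights $\chi,\xi\chi,\dots,\xi^{q-1}\chi$. Call a representation {\em pure} if it has no $1$-dimensional summand. If $p$ is odd then $-1\notin\langle\xi\rangle$, so
\begin{equation}\label{eq:sym}
\Sym^2V\text{ is pure for every pure irreducible }V.
\end{equation}

\subsection{Fano models}\label{ss:fano}

\begin{lemma}\label{lem:low}
If $G$ acts on one of the following varieties $W$, then $A$ acts trivially.
\begin{enumerate}
\item $\Pb^n$ with $n\leq3$.
\item A curve of geometric genus $g\leq10$.
\item A surface birational to a K3 surface, or to a ruled surface over a curve of genus $\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $W$ is smooth. Suppose that $A$ acts nontrivially, hence faithfully.

(1) Commutators of lifts to ${\rm GL}_{n+1}(\Cb)$ give an invariant alternating pairing on $A$, which is zero or nondegenerate. If it is nondegenerate then $|A|$ is the square of a divisor of $n+1$, which is false. So the lifts commute. They have at most four joint eigenspaces, each preserved by $\tau$. The ratios of the eigenvalues are then $\tau$-invariant characters of $A$, hence trivial.

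(2) Replace $W$ by $W/Z$. The group $G/Z=A\rtimes\Zb/q$ acts faithfully on it, since $A=[A,G]$. By (1), $g\neq0$. If $g=1$ then the elements of order $q$ are translations and so commute, which is false. Thus $2g-2=cq|A|$ with
\[c=2h-2+\sum(1-1/m_i)>0,\qquad m_i\in\{p,q\}.\]
If $h=0$ then at least two $m_i$ equal $q$, since $W/A\to\Pb^1$ is cyclic of degree $q$. If $p\geq5$ we get $c\geq2/5$ and $q|A|\geq55$. If $p\leq3$ we get $c\geq1/10$ and $q|A|\geq351$. In both cases $g\geq12$.

(3) On a K3 surface $A=[G,G]$ acts symplectically. By Nikulin \cite{Ni} this forces $|A|\leq9$ for odd $p$ and $|A|\leq16$ for $p=2$. In the remaining cases we may assume, by the MMP, that $W$ is a conic bundle or a del Pezzo surface.

On a conic bundle, $A$ acts trivially on the base by (2), so it acts faithfully on a general fiber. Hence $A$ is cyclic. Its weights at the two fixed points on that fiber form a $\tau$-invariant pair $\{\pm\chi\}$, which is impossible.

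Let $W$ be del Pezzo of degree $d$. If $d\geq6$, the conjugates of $\tau$ lie in the identity component of $\Aut(W)$. They therefore act on a contraction to $\Pb^2$, or on both factors of $\Pb^1\times\Pb^1$, and (1) applies. If $d=4$ or $5$, then $q|A|$ would divide the order $1920$ of the Weyl group of type $D_5$, which it does not. If $d=2$ or $3$, then $A$ acts trivially on $H^0(-K_W)$, and the anticanonical map has degree at most $2$. If $d=1$, then $G$ fixes the base point of $|-K_W|$ and $A$ acts trivially on its tangent plane.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $Y$ be a model.
\begin{enumerate}
\item $A$ acts nontrivially on every invariant irreducible subvariety $T\not\subset{\rm Sing}(Y)$.
\item If $Y$ is terminal then $G$ has no fixed point on $Y$.
\item There is no equivariant rational fibration of $Y$ with rational fibers of dimension $1$ or $2$.
\end{enumerate}
\end{lemma}

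\begin{proof}
(1) Otherwise the weights of the tangent space of $Y$ at a general point of $T$ form a $\tau$-invariant set with at most three elements. They are then all zero, and $A$ acts trivially on $Y$.

(2) The lifts of $G$ to the local index one cover at a fixed point form an extension $\tilde G$ of $G$ by a cyclic group $\mu_r$. It is central, because the character of $\tilde G$ on the fiber of the canonical sheaf is faithful on $\mu_r$. The group $\tilde G$ acts faithfully on the Zariski tangent space of the cover, which has dimension at most $4$. By Lemma~\ref{lem:low}(1), the preimage of $A$ acts by scalars on each $\mu_r$-eigenspace. So $A$ is central, a contradiction.

(3) By the relative MMP we may assume that $Y$ is a terminal Mori fiber space over a rational curve or surface. Then $A$ acts trivially on the base. A conic bundle is excluded as in Lemma~\ref{lem:low}. If the base is $\Pb^1$, the odd order group $G/A$ fixes a point of it. By \cite[Corollary 3.7]{PS1}, the fiber over this point contains an invariant rationally connected subvariety. This contradicts (1), (2) and Lemma~\ref{lem:low}.
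\end{proof}

A subgroup of $G$ that contains $A$ and is not contained in $N$ is again basic. Any other subgroup lies in $N$ or meets $A$ trivially. Applying the two lemmas to stabilizers, we see that on a terminal model
\begin{equation}\label{eq:orbits}
\begin{gathered}
\text{the orbit of a point, or of an irreducible curve of geometric genus $\leq10$,}\\
\text{has size divisible by $q$ or by $|A|$.}
\end{gathered}
\end{equation}

By Lemma~\ref{lem:sub}(3), the MMP always ends with a {\em Fano model}: a terminal model $Y$ with $-K_Y$ ample, on which every invariant divisor is $\Qb$-Cartier and numerically proportional to $K_Y$.

\begin{lemma}\label{lem:fano}
Let $Y$ be a Fano model.
\begin{enumerate}
\item If $D\equiv-\lambda K_Y$ is an invariant effective $\Qb$-divisor with $\lambda<1$, then $(Y,D)$ is klt.
\item $H^0(-K_Y)$ is pure.
\item $(-K_Y)^3\leq3\,(-K_Y)\cdot c_2(Y)$.
\end{enumerate}
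\end{lemma}

\begin{proof}
(1) Otherwise scale $D$ so that the pair is lc but not klt. By connectedness and subadjunction \cite[Lemma 2.5]{PS1}, a minimal lc center is invariant and of Fano type. It is thus a point, a rational curve or a rational surface, and these have been excluded.

(2) Otherwise there is an invariant $S\in|-K_Y|$. By (1) the pair $(Y,S)$ is lc. Let $(Y',S')$ be a dlt modification, so that $S'$ is reduced and $K_{Y'}+S'\sim0$. The sequence $0\to\omega_{Y'}\to\Oc_{Y'}\to\Oc_{S'}\to0$ shows that $S'$ is connected and $H^1(\Oc_{S'})=0$. If $S'$ is irreducible then it is a K3 surface with Du Val singularities, contrary to Lemmas~\ref{lem:low} and \ref{lem:sub}(1).

Suppose $S'$ is reducible. By adjunction and the connectedness theorem, the double curves on each component form an anticanonical divisor, which is a cycle of rational curves or consists of one or two disjoint elliptic curves. So each component is birationally ruled over a curve of genus at most $1$, and the dual complex $\mathcal D$ of $S'$ is an interval, a circle or a closed surface. Since $H^1(\mathcal D;\Cb)$ injects into $H^1(\Oc_{S'})=0$ (see \cite{KX}), it is an interval, a sphere or a real projective plane. The action of $G$ on $\mathcal D$ is then conjugate to an orthogonal action. It factors through the odd order group $G/A$ and so has a fixed point. Thus some stratum of $S'$ is invariant. As $Y'$ is generically smooth along each stratum, the same two lemmas give a contradiction.

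(3) By Bogomolov's inequality it suffices to show that $T_Y$ is semistable with respect to $-K_Y$. If not, its maximal destabilizing subsheaf is invariant, and is ample on a general complete intersection curve. By the theorem of Bogomolov--McQuillan (see \cite{KST}), it is a foliation whose general leaves are algebraic and rationally connected. This contradicts Lemma~\ref{lem:sub}(3).
\end{proof}

Recall from \cite{Re} that each non-Gorenstein point of $Y$ has a {\em basket} of cyclic quotient singularities, with a single entry only if the point is itself a cyclic quotient. Summing over all baskets, with $r$ denoting the index,
\begin{equation}\label{eq:c2}
0<(-K_Y)\cdot c_2(Y)=24-\sum(r-1/r).
\end{equation}
So there are at most $15$ entries. By \eqref{eq:orbits}, each orbit of non-Gorenstein points has size divisible by $q$, or has size $11$ with $q=5$. In particular each index occurs at least five times, so $r\leq4$. Riemann--Roch and Kawamata--Viehweg vanishing then give
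\begin{equation}\label{eq:rr}
h^0(-K_Y)=\tfrac12(-K_Y)^3+3-\sum\frac{r-1}{2r}.
\end{equation}

\subsection{Anticanonical sections}

\begin{lemma}\label{lem:nonvanishing}
If $Y$ is a Fano model then $H^0(-K_Y)\neq0$.
\end{lemma}

\begin{proof}
Write $K=K_Y$ and $R_i=H^0(-iK)$, and suppose $R_1=0$.

\medskip\noindent{\em Step 1: numerical invariants.} The sum in \eqref{eq:rr} exceeds $3$. If some $r\geq3$, then \eqref{eq:c2} and the orbit sizes allow only three possibilities: at most six entries, all of index $4$; at most eight entries, all of index $3$; or five entries each of index $2$ and $3$. In each case the sum is less than $3$. So there are $n\geq13$ entries, all of index $2$, and
\[(n,q)=(13,13),\ (14,7)\ \text{ or }\ (15,5).\]
The divisor $L=-2K$ is Cartier. Riemann--Roch \cite[\S10]{Re} gives
\[L^3=4(n-12),\qquad \dim R_2=n-10,\qquad \dim R_3=3n-35\leq10,\]
and $\dim R_5=41$ if $n=15$. We need three further facts.

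(a) {\em Every invariant divisor is numerically an integer multiple of $K$.} Indeed, suppose $-K\equiv iD$, where $D$ generates the group of such classes. Then $2D$ is Cartier \cite[Corollary 5.2]{Ka}. So $(2D)^2\cdot D=2(n-12)/i^3$ is an integer, and $i=1$.

(b) {\em If $D\equiv-K$ is a $\Qb$-Cartier Weil divisor then $h^0(D)\leq1$.} Each basket entry contributes $0$ or $-1/8$ to $\chi(D)$, and contributes $-1/8$ to $\chi(-K)=0$. So $h^0(D)=\chi(D)\leq n/8<2$.

By (a) and (b), an invariant subsystem of $|L|$ of positive dimension has no fixed component.

(c) {\em If $S_1,S_2\in|L|$ have no common component, then $C=S_1\cap S_2$ is connected and its components have genus at most $10$.} Indeed, the Koszul resolution of $\Oc_C$ gives $h^0(\Oc_C)=1$ and $h^1(\Oc_C)=h^3(-2L)=\dim R_3$.

\medskip\noindent{\em Step 2: the system $|L|$.} If $R_2$ is a sum of $1$-dimensional representations, we can take $S_1$ and $S_2$ invariant. By (c) and \eqref{eq:orbits}, $L\cdot C=L^3$ is then a sum of multiples of $q$ and $|A|$. This fails for each of $(L^3,q)=(4,13),(8,7),(12,5)$. Hence $n=15$, $q=5$, and $V:=R_2$ is irreducible.

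The image of $Y$ under $|L|$ is rationally connected, and $A$ acts nontrivially on it. By Lemma~\ref{lem:low} it is a hypersurface in $\Pb^4$. By \eqref{eq:sym} its degree is at least $3$, so $\Sym^2V\to R_4$ is injective. On a resolution of the base locus write $L=M+\sum m_EE$ with $|M|$ free. Then $M^3\geq3$.

Suppose $|L|$ has a base curve. By (c) and \eqref{eq:orbits} it has at least five, so $L\cdot M^2\leq7$. By the connectedness in (c), $m_EE\cdot M^2>0$ for some $E$. The orbit of $E$ has at least five elements, again by \eqref{eq:orbits}. So $M^3\leq2$, a contradiction. Thus $\Bs|L|$ is finite. It has at most $12-M^3\leq9$ points, so it is empty or is one orbit of size $5$.

\medskip\noindent{\em Step 3: counting relations.} Consider the multiplication map $\mu:V\otimes R_3\to R_5$ and the Koszul complex
\[\mathcal K^{-i}=\Lambda^iV\otimes\Oc(K+(3-i)L),\qquad 0\leq i\leq5 .\]
Its cohomology sheaves are supported on $\Bs|L|$, so $\dim\mathbb H^0(\mathcal K)$ is divisible by $5$. By vanishing and duality, the spectral sequence $H^j(\mathcal K^i)\Rightarrow\mathbb H^{i+j}(\mathcal K)$ has two nonzero rows. Row $j=0$ is the map $\mu$. Row $j=3$ lies in columns $-5,-4,-3$ and is dual to
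\[\Lambda^2V\to V\otimes V\to R_4 .\]
The first map here is injective, and the sequence is exact in the middle. So row $3$ is exact in columns $-4$ and $-3$, and $\mathbb H^0(\mathcal K)={\rm coker}\,\mu$. Therefore
\begin{equation}\label{eq:ker}
\dim\ker\mu=50-41+\dim{\rm coker}\,\mu\in\{9,14,19,\dots\}.
\end{equation}

\medskip\noindent{\em Step 4: there are too few relations.} Let $x_0,\dots,x_4$ be a basis of $V$, with $x_j$ of weight $\xi^j\chi$. We claim that no two of the divisors $\dv(x_j)$ have a common component.

If $D$ is an $N$-invariant divisor, then (a) applied to $\sum_j\tau^jD$ shows that $L^2\cdot D$ is divisible by $6$. Suppose the claim fails. After replacing $\tau$ by a power, the common part $D_j$ of $\dv(x_j)$ and $\dv(x_{j+1})$ is nonzero for all $j$. Then $L^2\cdot D_j=6$, so $D_{j-1}$ and $D_j$ are equal or have no common component. They are not equal, since $|L|$ has no fixed component. Hence $\dv(x_j)=D_{j-1}+D_j$ and $D_{j-1}\sim D_{j+1}$. So all the $D_j$ are linearly equivalent, with $2D_j\sim L$. This contradicts (b) and proves the claim.

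Since $R_1=0$, the claim implies that there is no nonzero relation $x_iy=x_jy'$ with $i\neq j$ and $y,y'\in R_3$. Write $R_3(\lambda)$ for the weight spaces of $R_3$. The weight $\lambda$ part of $V\otimes R_3$ is
\[\bigoplus_jx_j\otimes R_3(\lambda-\xi^j\chi),\]
and $\mu$ is injective on the sum of any two of these summands.

Let $b=\dim R_3(-\chi)$. The weight zero part of $\ker\mu$ has dimension at most $3b$. By \eqref{eq:ker} its dimension is $4$ modulo $5$, since nonzero weights come in orbits of size $5$. As $\dim R_3=10$, it follows that $b=2$ and that the only weights of $R_3$ are the $-\xi^j\chi$.

A nonzero element of $\Fb$ has at most two expressions $\xi^i-\xi^j$. Indeed, for each $a\not\equiv0$ the cosets $(\xi^a-1)\langle\xi\rangle$ and $(\xi^{-a}-1)\langle\xi\rangle$ are negatives of each other, and so are disjoint. Thus $\mu$ is injective in each nonzero weight, and $\dim\ker\mu\leq6$. This contradicts \eqref{eq:ker}.
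\end{proof}

\subsection{Gorenstein models}\label{ss:gor}

From here until the end of the proof of Lemma~\ref{lem:quartic} we assume:
\begin{equation}\label{eq:H}
\text{no model is a cubic in $\Pb(V)$ with $V$ a $5$-dimensional irreducible representation.}
\end{equation}

We use the following standard facts.
\begin{itemize}
\item If $\Mc$ is a mobile linear system and the $3$-fold pair $(Y,\Mc)$ is terminal, then $\Bs\Mc$ is a finite set of smooth points \cite[Lemma 1.22]{Al}. So $\Mc$ is Cartier and nef.
\item A terminal Gorenstein Fano $3$-fold deforms to a smooth one with the same Picard group, index and degree \cite{Na,JR}. Hence the numerical bounds from the smooth classification \cite{IP} apply to it. If $-K=2M$ then $M^3\leq8$; the $3$-fold is $\Pb^3$ if $M^3=8$, and $|M|$ embeds it as a cubic if $M^3=3$. If the index exceeds $2$ it is $\Pb^3$ or a quadric. See \cite[I, \S3]{P2}.
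\end{itemize}

\begin{lemma}\label{lem:minimal}
Let $U$ be pure. Then $\Pb(U)$ contains no invariant nondegenerate variety of minimal degree that has dimension $3$, or has dimension $4$ and codimension at least $2$.
\end{lemma}

\begin{proof}
There is no invariant linear subspace of dimension at most $3$, and \eqref{eq:sym} excludes a quadric in $\Pb^4$. In the remaining cases the variety is a cone or a smooth scroll. The vertex of a cone is invariant. The ruling of a smooth scroll is unique, and $G$ fixes a point of its base $\Pb^1$. Either way we obtain an invariant linear subspace of dimension at most $3$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $W\neq0$ be a pure space of sections of a $G$-linearized divisor on some model. Let $M$ be the moving part of $|W|$ on a smooth model where it is free. Then $|W|$ has $3$-dimensional image, and $K+M$ is pseudoeffective.
\end{lemma}

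\begin{proof}
The image is rationally connected and $A$ acts nontrivially on it, so it has dimension $3$ by Lemma~\ref{lem:low}.

Suppose $K+tM$ is not pseudoeffective for some rational $t\geq1$. Run the MMP for the terminal pair whose boundary is $t$ times this mobile system. It ends with a Fano model $Y$ on which the transform of $M$ is Cartier and $-K_Y\equiv\lambda M$ with $\lambda>t$. Put $\delta=M^3$ and $g=h^0(K_Y+2M)$. Since $\chi(K_Y)=-1$ and $\chi(K_Y+M)=0$, Riemann--Roch and vanishing give
\[2g-2=(2-\lambda)\delta,\qquad h^0(M)=\delta+3-g .\]

If $\lambda<2$, then $H^0(K_Y+2M)$ is nonzero, and it is pure by Lemma~\ref{lem:fano}(1). Also
\[K_Y+\lambda^2(K_Y+2M)\equiv-\lambda(\lambda-1)^2M .\]
So we can repeat the construction with this space of sections and with $t=\lambda^2$. After finitely many repetitions we have $\lambda\geq2$.

The representation $H^0(M)$ is pure by Lemma~\ref{lem:fano}(1). If $\lambda>2$ then $g=0$ and $|M|$ maps $Y$ onto a $3$-fold of minimal degree, contrary to Lemma~\ref{lem:minimal}. If $\lambda=2$ then $g=1$ and $-K_Y\sim2M$. Both $h^0(M)=\delta+2$ and $h^0(-K_Y)=4\delta+3$ are divisible by $q$. So $q=5$ and $\delta\in\{3,8\}$. This contradicts \eqref{eq:H} or Lemma~\ref{lem:low}(1).
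\end{proof}

A {\em Gorenstein model} is a model with Gorenstein canonical singularities and $-K$ ample.

\begin{lemma}\label{lem:reduce}
Let $Y$ be a model with canonical singularities and $-K_Y$ ample, and let $W\subset H^0(-K_Y)$ be a nonzero pure subrepresentation. There is a Gorenstein model $Y'$ with
\[W\subset H^0(-K_{Y'})\subset H^0(-K_Y).\]
If $|-K_Y|$ is free and the second inclusion is an equality, then $\Bs|W|$ is a finite set of smooth points of $Y$.
\end{lemma}

\begin{proof}
On a resolution, $K+M\sim\sum(a_E-m_E)E$, where $a_E$ is the discrepancy of $E$ and $m_E$ is the multiplicity of $|W|$ along $E$. This divisor is pseudoeffective by Lemma~\ref{lem:adjoint}. Pushing forward shows that $|W|$ has no fixed component. A pseudoeffective exceptional divisor is effective, so $(Y,|W|)$ is canonical.

The relative MMP gives a crepant morphism $f:(Y^c,\Mc)\to(Y,|W|)$ from a terminal pair. Then $-K_{Y^c}\sim\Mc$ is Cartier, nef and big. Let $Y'$ be the anticanonical model of $Y^c$.

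The space $H^0(-K_{Y'})$ consists of the sections of $-K_Y$ vanishing to order at least $a_E=m_E$ along each $f$-exceptional divisor $E$. Under the last hypothesis all these numbers are zero. Then $f^{-1}(\Bs|W|)=\Bs\Mc$ is a finite set of smooth points, and $f$ is an isomorphism near it.
\end{proof}

\subsection{The Gorenstein model of least degree}\label{ss:least}

Gorenstein models exist by Lemmas~\ref{lem:nonvanishing} and \ref{lem:reduce}. Let $Y$ be one with $h^0(-K_Y)$ minimal. The MMP on a crepant terminal modification of $Y$ gives a Fano model $Y^+$ with $H^0(-K_Y)\subset H^0(-K_{Y^+})$. So $H^0(-K_Y)$ is pure, say of dimension $mq$, and $(-K_Y)^3=2mq-6$.

The anticanonical map of a Gorenstein canonical Fano $3$-fold has the following structure; see \cite{PCS} and \cite{P1}. If $|-K_Y|$ has base points, the image has dimension at most $2$. Otherwise the map is a double cover of a $3$-fold of minimal degree, or a projectively normal embedding. In the latter case, if $mq\geq7$, the quadrics containing $Y$ cut out either $Y$ or a $4$-fold of minimal degree.

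Lemmas~\ref{lem:minimal} and \ref{lem:adjoint} therefore show that $Y$ embeds in $\Pb^{mq-1}$. If $mq>5$ it is cut out by quadrics, and the quadrics containing it form a space of dimension $\binom{mq-4}{2}$. By minimality and Lemma~\ref{lem:reduce},
\begin{equation}\label{eq:min}
\text{a proper invariant linear subspace meets $Y$ in a finite set of smooth points of $Y$.}
\end{equation}

\begin{lemma}\label{lem:quartic}
We have $mq=5$. That is, $Y$ is a quartic in $\Pb^4$.
\end{lemma}

\begin{proof}
There are three cases to exclude.

\medskip\noindent{\bf Case 1: $mq\geq15$.} Suppose first that $Y^+$ is Gorenstein, of Picard number $\rho$. The nontrivial irreducible rational representations of $G$ have even dimension or dimension at least $30$, so $\rho\neq2,4$. By \cite[II, Theorems 1.2 and 6.5]{P2} we have $\rho\leq4$, and if $\rho=3$ then the degree is $12$, $30$ or $48$. These give $h^0(-K_{Y^+})=9,18,27$, none divisible by $q$. So $\rho=1$.

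If the index is $1$ then $h^0(-K_{Y^+})\leq14$, which is too small. If it is at least $3$ then $Y^+$ is $\Pb^3$, a smooth quadric or a quadric cone. The first two have automorphism group inside ${\rm PGL}_4(\Cb)$ and the third has a fixed point, contrary to Lemmas~\ref{lem:low} and \ref{lem:sub}. If the index is $2$, say $-K_{Y^+}=2H$, then $h^0(-K_{Y^+})\leq23$. So $q\neq31$, the order of $G$ is odd, and $H$ is linearizable. Then $H^0(H)$ is pure by Lemma~\ref{lem:fano}(1), which contradicts Lemma~\ref{lem:adjoint}.

So $Y^+$ is not Gorenstein. Combining Lemma~\ref{lem:fano}(3) with \eqref{eq:c2} and \eqref{eq:rr} gives
\[\sum\Big(3\big(r-\tfrac1r\big)+\tfrac{r-1}{r}\Big)\leq48 .\]
Each term is at least $5$, so there are at most nine basket entries. Hence the non-Gorenstein points form a single orbit of $q\leq7$ cyclic quotient points, each fixed by $N$. In particular $m\geq3$.

Write one of these points as $\frac1r(1,a,r-a)$, and let $E$ be the exceptional divisor of the blow-up with these weights. It is rational and $N$-invariant, with discrepancy $1/r$. Local sections of $-K_{Y^+}$ vanish along $E$ to order at least $1/r$, and those vanishing to higher order form a subspace of codimension at most $3$. With $W=H^0(-K_Y)$, the pairs $(Y,|W|)$ and $(Y^+,|W|)$ are crepant. So
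\[0\leq a(E,Y)=1/r-{\rm ord}_E\,W\leq0 .\]
Thus $a(E,Y)=0$, and the center $T$ of $E$ on $Y$ spans at most a plane.

If $T$ is a surface then it is a plane, and it contains an $N$-invariant line. Otherwise $T$ is a point or a rational curve in ${\rm Sing}(Y)$, and it contains an $N$-fixed point. The $G$-orbit of this line or point spans a vector space of dimension at most $2q<mq$. This contradicts \eqref{eq:min}.

\medskip
In the remaining cases $q\leq13$, so $|G|$ is odd.

\medskip\noindent{\bf Case 2: $m=1$ and $7\leq q\leq13$.} The space of quadrics containing $Y$ has dimension $\binom{q-4}{2}\equiv10\pmod q$. So it is not pure, contrary to \eqref{eq:sym}.

\medskip\noindent{\bf Case 3: $m=2$ and $q\in\{5,7\}$.} Here $Y\subset\Pb(V\oplus V')$ with $V$ and $V'$ irreducible. Let $\tilde Y\to Y$ be a resolution that is an isomorphism over the smooth locus and is crepant away from finitely many points of $Y$.

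We first show that $Z=1$. An element $z\in Z$ of prime order $\ell$ acts on $V$ and $V'$ by distinct scalars. After replacing $z$ by a power, their ratio is $\epsilon=e^{2\pi i/\ell}$. By \eqref{eq:min} the fixed points of $z$ are isolated and smooth, so $z$ acts on each tangent space by a scalar $\epsilon^{\pm1}$. The holomorphic Lefschetz formula on $\tilde Y$ gives $1=\sum(1-\epsilon^{\pm1})^{-3}$. But each term has real part $-\sin(3\pi/\ell)/(8\sin^3(\pi/\ell))\leq0$. So $Z=1$.

Let $x\in Y$ be fixed by $A$. Its orbit spans a proper invariant subspace, so $x$ is a smooth point. Let $T_x\cong\Pb^3$ be the embedded tangent space. Since $Y$ is cut out by quadrics, another point $y\in Y$ lies in $T_x$ if and only if the line $xy$ lies in $Y$. So \eqref{eq:min} implies that
\begin{equation}\label{eq:tangent}
T_x\text{ contains no other point of the orbit of }x.
\end{equation}

Let $x$ have weight $\chi$, and let the cone over $T_x$ have weights $\chi,u_1\chi,u_2\chi,u_3\chi$. The numbers $u_i\in\Fb$ depend only on the orbit of $x$. The tangent space at $x$ has weights $(u_i-1)\chi$, and $-K_Y=\Oc(1)$ has weight $-\chi$. Hence
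\begin{equation}\label{eq:sum}
u_1+u_2+u_3=2 .
\end{equation}

The $A$-fixed points are isolated. This is clear if $V\not\cong V'$, since all the weights are then distinct. If $V\cong V'$, the weight spaces define lines $\ell_j=\tau^j\ell_0$. Suppose $\ell_0\subset Y$. The $u_i$ are constant along $\ell_0$, so there is a $j\neq0$ such that $T_x$ meets $\ell_j$ for all $x\in\ell_0$. By \eqref{eq:tangent} the intersection is a single point $\psi(x)$. The morphism $\tau^{-j}\psi:\ell_0\to\ell_0$ has a fixed point, which contradicts \eqref{eq:tangent}.

Let $e_2(x)$ and $e_3(x)$ be the second and third elementary symmetric functions of the $u_i-1$. The hyperplane class $H$ on $\tilde Y$ satisfies $H^3=4q-6$. It also satisfies $H\cdot c_2=24$, since its general member is a smooth K3 surface. Apply the localization formula in $A$-equivariant cohomology with $\Fb_p$ coefficients, followed by the natural ring homomorphism $\Sym^\bullet_{\Fb_p}(\Fb)\to\Fb$. This gives two identities in $\Fb$:
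\begin{equation}\label{eq:loc}
4q-6=-\sum_{x\in Y^A}\frac1{e_3(x)},\qquad\qquad 24=-\sum_{x\in Y^A}\frac{e_2(x)}{e_3(x)} .
\end{equation}
The left sides are not both zero, so $Y^A\neq\emptyset$ and $A$ has rank at most $3$. Since $3$ has order $4$ modulo $5$ and order $6$ modulo $7$, it follows that $p\geq5$.

If $q=7$, the space of quadrics containing $Y$ has dimension $45$, so it contains a quadric of weight zero. The weights of $V'$ are then the negatives of those of $V$. In particular $V\not\cong V'$.

\medskip\noindent{\em Case 3a: $V\cong V'$.} Then $q=5$. The set $Y\cap\ell_0$ is finite and cut out by quadrics, so $Y^A$ consists of one or two orbits. By \eqref{eq:tangent}, the $u_i$ at each fixed point are three distinct nontrivial powers of $\xi$. By \eqref{eq:sum}, the fourth nontrivial power is $-3$. Since $\prod_{a=1}^4(\xi^a-1)=5$, we get $e_3=-5/4$. The first identity in \eqref{eq:loc} becomes $14=4$ or $14=8$. This is impossible, as $p\neq2,3,5$.

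\medskip
From now on $V\not\cong V'$. The $A$-fixed points of $\Pb^{2q-1}$ form two orbits. Fix $x\in Y^A$. By \eqref{eq:tangent}, $T_x$ is spanned by $x$ and three points of the other orbit. So the $u_i$ are distinct and have the same $q$th power, which is $-1$ if $q=7$. Their elementary symmetric functions are
\[\sigma_1=2,\qquad \sigma_2=e_2(x)+1,\qquad \sigma_3=e_2(x)+e_3(x).\]

\medskip\noindent{\em Case 3b: both orbits lie in $Y$.} Since $y\in T_x$ if and only if $x\in T_y$, the numbers attached to the second orbit are the $u_i^{-1}$. By \eqref{eq:sum} they also sum to $2$, so $\sigma_2=2\sigma_3$. Then $e_2(x)=2\sigma_3-1$ and $e_3(x)=1-\sigma_3$. The same formulas hold on the second orbit with $\sigma_3^{-1}$ in place of $\sigma_3$. The second identity in \eqref{eq:loc} becomes
\[24=q\left(\frac{1-2\sigma_3}{1-\sigma_3}+\frac{2-\sigma_3}{1-\sigma_3}\right)=3q .\]
This is impossible for $p\geq5$ and $q\in\{5,7\}$.

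\medskip\noindent{\em Case 3c: only one orbit lies in $Y$.} Now \eqref{eq:loc} shows that $4q-6\neq0$ in $\Fb$, and that
\[\sigma_1=2,\qquad \sigma_2=1+\frac{24}{4q-6},\qquad \sigma_3=\frac{24-q}{4q-6}.\]
Let $h_k$ be the complete symmetric functions of the $u_i$. Since the $u_i^q$ are equal,
\[h_{q-2}=\sum_i\frac{u_i^q}{\prod_{j\neq i}(u_i-u_j)}=0 .\]
We can also compute $h_{q-2}$ from the recursion $h_k=\sigma_1h_{k-1}-\sigma_2h_{k-2}+\sigma_3h_{k-3}$:
\[
\begin{array}{lll}
q=5: & (\sigma_2,\sigma_3)=(\frac{19}{7},\frac{19}{14}), & (h_1,h_2,h_3)=(2,\frac97,-\frac32);\\[4pt]
q=7: & (\sigma_2,\sigma_3)=(\frac{23}{11},\frac{17}{22}), & (h_1,\dots,h_5)=(2,\frac{21}{11},\frac9{22},-\frac{197}{121},-\frac{29}{11}).
\end{array}
\]
For $q=5$ this contradicts $p\geq5$. For $q=7$ it forces $p=29$. But then $\sigma_3=10$ and $\sigma_3^7=17$ in $\Fb$, while $\sigma_3^7=(u_1u_2u_3)^7=-1$.
\end{proof}

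\begin{proof}[Proof of Proposition \ref{prop:basic}]
Either \eqref{eq:H} fails or Lemma~\ref{lem:quartic} applies. So some model is a cubic or a quartic in $\Pb(V)$, with $V$ irreducible of dimension $q=5$. The group $Z$ acts on $V$ by scalars, so $Z=1$. Choose coordinates $x_i$ of weight $\xi^i\chi$, permuted cyclically by $\tau$.

The equation of the hypersurface is fixed by $A=[G,G]$. Write $\Fb=\Zb[\zeta]/\mathfrak p$, where $\zeta=e^{2\pi i/5}$ maps to $\xi$. A monomial $\prod x_i^{a_i}$ is fixed by $A$ exactly when $\sum a_i\zeta^i\in\mathfrak p$. Up to affine changes of the index $i\in\Zb/5$, the monomials of degree $3$ and $4$ and the norms of $\sum a_i\zeta^i$ are:
\[
\begin{array}{ccc|cccccc}
x_0^3&x_0^2x_1&x_0x_1x_2&x_0^4&x_0^3x_1&x_0^2x_1^2&x_0^2x_2x_4&x_0^2x_1x_4&x_0x_1x_2x_3\\
81&11&1&2^8&61&2^4&11&1&1
\end{array}
\]
Recall that $p$ is odd. The four conjugates of an element of norm $11$ or $61$ generate distinct primes. So the $A$-fixed monomials of the given degree form a single $\tau$-orbit. After reindexing, and rescaling $x_i$ by $\zeta^{ki}$ for a suitable $k$, the equation is the sum of this orbit. The rescaling does not change the action of $\tau$ on $\Pb^4$.

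We obtain one of the pairs $(X_n,G_n)$, or the quartic $\sum y_i^2y_{i+2}y_{i+4}=0$ with $|A|=11$. In the last case substitute $y_i=x_ix_{i+1}$. Since $1+\zeta$ is a unit, this is an automorphism of the torus in $\Pb^4$. It commutes with $\tau$, and it turns the equation into $x_0x_1x_2x_3x_4\sum x_i^2x_{i+1}=0$. So this pair is birational to $(X_{11},G_{11})$.
\end{proof}

\subsection{Arbitrary groups of odd order}

\begin{lemma}\label{lem:extra}
An extraspecial group $P$ of exponent $3$ and order at least $3^5$ does not act faithfully on a rationally connected $3$-fold.
\end{lemma}

\begin{proof}
Suppose $P$ acts faithfully on a smooth such $X$, and let $z$ generate its center. A representation of $P$ on which $z$ acts by a nontrivial scalar has dimension divisible by $9$. The stabilizer of a point of $X^z$ embeds in ${\rm GL}_3(\Cb)$, so it is elementary abelian of rank at most $3$ or extraspecial of order $27$. Hence every $P$-orbit in $X^z$ has size divisible by $9$.

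The holomorphic Lefschetz formula writes $1$ as a sum of contributions from the components of $X^z$. Group the components by their dimension and by the eigenvalues of $z$ on the conormal bundle $\mathcal N$. Each group is $P$-invariant. Let $\pi=1-e^{2\pi i/3}$, and compute modulo $\pi$. Note that $9/\pi^3\equiv0$.

An isolated point contributes a unit times $\pi^{-3}$, so each orbit of points contributes $0$.

A group $C$ of curves with eigenvalues $t_1,t_2$ contributes
\[\frac1{(1-t_1)(1-t_2)}\Big(\chi(\Oc_C)+\sum_t\frac{t}{1-t}\deg\mathcal N_t\Big),\]
where the $\mathcal N_t$ are the eigenbundles. The canonical class of $C$ is represented by a $P$-invariant divisor, so $9$ divides $\chi(\Oc_C)$. Also $9$ divides $\chi(\mathcal N_t)$, and hence $\deg\mathcal N_t$. So the contribution is $0$.

For a group $S$ of surfaces with eigenvalue $t$, put $f(j)=\chi(S,\mathcal N^{\otimes j})$. Then $9$ divides $f(j)$ whenever $3\nmid j$. Since $f$ has degree at most $2$, we have $f(2)-3f(1)+3f(0)-f(-1)=0$, so $3$ divides $f(0)$. The contribution is
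\[\frac{f(0)}{1-t}+\frac{t\,(f(1)-f(0))}{(1-t)^2}+\frac{t^2(f(2)-2f(1)+f(0))}{(1-t)^3}\equiv f(0)\Big(1+\frac1{(1-t)^3}\Big)\equiv\pm\frac{f(0)}{\pi^3}.\]

Thus $1\equiv k/\pi^3$ for some $k\in\Zb$. This is impossible, because every nonzero integer has even $\pi$-adic valuation.
\end{proof}

\begin{lemma}\label{lem:schmidt}
Let $G\subset\Bir(X)$ have odd order. Then $G$ has the form in Theorem~\ref{thm:odd}(1) if and only if it has no basic subgroup.
\end{lemma}

\begin{proof}
In a group of that form the elements of order prime to $6$ commute, which fails in a basic group. Conversely, if $G$ has a nilpotent normal $3$-complement then it has the required form by Xu's theorem.

Otherwise $G$ contains a minimal non-nilpotent subgroup $P\rtimes\langle\tau\rangle$, where $P$ is a $p$-group and $\tau$ has $q$-power order with $q\geq5$. This follows from It\^o's theorem if $G$ has no normal $3$-complement; if it has one, take the subgroup inside it. In such a group $P$ has exponent $p$, the subgroups $\langle\tau^q\rangle$ and $[P,P]$ are central, and $\tau$ acts irreducibly and nontrivially on $P/[P,P]$. See \cite[III.5.2, IV.5.4]{Hu}.

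The subgroup is basic if $P$ is abelian. This holds for $p\geq5$ by Xu's theorem. If $p=3$ and $P$ is nonabelian, then its quotient by a maximal subgroup of $[P,P]$ is extraspecial. This quotient has order at least $3^5$, since $q$ does not divide $|{\rm GL}_2(\Fb_3)|$. That contradicts Lemma~\ref{lem:extra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Each $G_n$ is basic, so (1) and (2) exclude each other. Suppose (1) fails. By Lemma~\ref{lem:schmidt} and Proposition~\ref{prop:basic}, we may assume that $G_n\subset G\subset\Bir(X_n)$. We must show that $G=G_n$. For $n=61$ this holds because $\Bir(X_{61})=\Aut(X_{61})$ by \cite{IM}, and $\Aut(X_{61})=G_{61}$ by \cite[Theorem B]{GLMV}.

So suppose that $X_n$ is a cubic. Its intermediate Jacobian $J=\IJac(X_n)$ is irreducible and is not a Jacobian. It is the only such factor of the intermediate Jacobian of any smooth model \cite{CG}. Hence $G$ acts on the principally polarized abelian variety $J$. The Torelli theorem gives $\Aut(J)=\Aut(X_n)\times\{\pm1\}$; see \cite{Zh}.

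Now $\Aut(X_{11})=\PSL_2(\Fb_{11})$ by \cite{Ad}, and $\Aut(X_{81})=(\Zb/3)^4\rtimes S_5$. In both groups $G_n$ is maximal among subgroups of odd order. So $G=N_0\rtimes G_n$, where $N_0$ is the kernel of the action on $J$.

By Proposition~\ref{prop:basic}, every basic subgroup of $G$ is conjugate to a group of automorphisms of a smooth cubic. (The quartic does not occur, since $\Bir(X_n)$ is infinite.) So every basic subgroup acts faithfully on $J$. If $\tau\in G_n$ has order $5$, then $N_0\langle\tau\rangle$ has cyclic image in $\Aut(J)$ and thus has no basic subgroup. By Lemma~\ref{lem:schmidt} it has a normal abelian $3$-complement. In particular $N_0$ is solvable.

Suppose $N_0\neq1$. Choose $N_1\subsetneq N_0$, normal in $G$, such that $Q=N_0/N_1$ is elementary abelian. The group $Q\rtimes\langle\tau\rangle$ has a normal abelian $3$-complement, so $\tau$ centralizes $Q$. The elements of order $5$ generate $G_n$, so $G/N_1=Q\times G_n$. This is a basic group with nontrivial center, and it acts faithfully on a rationally connected $3$-fold. That contradicts Proposition~\ref{prop:basic}.
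\end{proof}

\section{Proof of Theorem \ref{thm:sylow}}\label{section:sylow}

Call a finite group {\em $q$-closed} if it has a normal Sylow $q$-subgroup. This property passes to subquotients. We need the following elementary fact.

\begin{lemma}\label{lem:closed}
Suppose that $\Gamma$ is not $q$-closed but all its proper subquotients are. Then $\Gamma$ is nonabelian simple, or $\Gamma=A\rtimes\Zb/q$ with $\Zb/q$ acting irreducibly and nontrivially on an elementary abelian group $A$.
\end{lemma}

\begin{proof}
The group $\Gamma$ has no nontrivial normal $q$-subgroup, since the quotient would be $q$-closed and then so would $\Gamma$. Hence every proper normal subgroup has order prime to $q$. Suppose $\Gamma$ has a proper normal subgroup $M\neq1$, and let $Q$ be a Sylow $q$-subgroup. Then $MQ$ is normal, so $\Gamma=MQ$. The centralizer of $M$ in $Q$ is normal in $\Gamma$, so it is trivial.

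Choose $\tau\in Q$ of order $q$. By coprime action, $\tau$ normalizes a Sylow subgroup of $M$ for each prime. It acts nontrivially on one of them, say $P$, and hence on an irreducible summand $A$ of the Frattini quotient of $P$. The subquotient $A\rtimes\langle\tau\rangle$ is not $q$-closed, so it is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sylow}]
None of the listed groups is $q$-closed. Conversely, if $G$ is not $q$-closed then it has a subquotient $\Gamma$ as in Lemma~\ref{lem:closed}, and $\Gamma$ acts faithfully on a rationally connected $3$-fold.

If $\Gamma$ is simple then by Prokhorov \cite[Theorems 1.3 and 1.5]{P1} it is one of
\[A_5,\quad A_6,\quad A_7,\quad \PSL_2(\Fb_7),\quad \PSL_2(\Fb_8),\quad \PSL_2(\Fb_{11}),\quad {\rm PSp}_4(\Fb_3).\]
Those of order divisible by $5$ contain $A_5$. Those of order divisible by $7$ contain $\PSL_2(\Fb_7)$ or $(\Zb/2)^3\rtimes\Zb/7$. The only larger prime that occurs is $11$, for $\PSL_2(\Fb_{11})$.

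Suppose $\Gamma=A\rtimes\Zb/q$. If $|A|$ is odd then $\Gamma$ is one of the $G_n$ by Proposition~\ref{prop:basic}. If $A=(\Zb/2)^k$ then $k\leq6$ by \cite{P3}. Since $k$ is the order of $2$ modulo $q$, the pair $(k,q)$ is $(4,5)$, $(3,7)$ or $(5,31)$. Proposition~\ref{prop:basic} excludes the last. This proves the first assertion.

Now suppose that $G$ is not $q$-closed for some $q\geq11$. Then $\PSL_2(\Fb_{11})$, and hence $G_{11}$, is a subquotient of $G$. Let $S\subset G$ be a minimal subgroup surjecting onto $G_{11}$. The kernel lies in the Frattini subgroup of $S$, so the prime divisors of $|S|$ are exactly $5$ and $11$. Since $S$ is nonabelian, Theorem~\ref{thm:odd} shows that $X$ is birational to $X_{11}$.

For every other $X$, the Sylow $q$-subgroups of $G$ with $q\geq11$ are therefore normal. By Xu's theorem their product is abelian with at most three generators.
\end{proof}

\begin{remark}
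The argument cannot be applied to $(\Zb/2)^4\rtimes\Zb/5$ or $(\Zb/2)^3\rtimes\Zb/7$, because Lemma~\ref{lem:low} already fails for them. The first acts faithfully on a del Pezzo surface of degree $4$, and the second on a K3 surface. Both act on rational $3$-folds.
\end{remark}

\end{document}
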